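\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dff}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\def\W{\mathbf{W}}
\def\ZZ{\mathbf{Z}}
\def\QQ{\mathbf{Q}}
\def\PP{\mathbf{P}}
\def\ba{\mathbf{a}}
\def\cO{\mathcal{O}}
\def\fg{\mathfrak{g}}
\def\fm{\mathfrak{m}}
\def\fp{\mathfrak{p}}
\def\PGL{\mathrm{PGL}}
\def\Ad{\mathrm{Ad}}

\begin{document}
\title{On the Krull dimension of Witt-Burnside rings\\
attached to profinite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dress and Siebeneicher attached to each profinite group $G$ a functor $\W_G$,
which gives the $p$-typical Witt vectors when $G=\ZZ_p$. We determine the Krull
dimension of $\W_G(k)$ for every profinite group $G$ and every field $k$ of
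characteristic $p$. It is $0$, $1$ or infinite. It is $1$ exactly when $G$ is
virtually $\ZZ_p$ or is, modulo a finite normal subgroup, a torsion-free open
subgroup of $\PGL_1(D)$, where $D$ is the quaternion division algebra over
$\QQ_p$. The main step shows that certain congruences between numbers of fixed
points force a pro-$p$ group to be $p$-adic analytic. We deduce that $\ZZ_p$ is
the only infinite pro-$p$ group for which $\W_G(k)$ can be Noetherian.
\end{abstract}

\section{Introduction}

This article determines which Witt-Burnside rings of a field of positive
characteristic have finite Krull dimension. The functors $\W_G$, one for each
profinite group $G$, were constructed by A.~Dress and C.~Siebeneicher \cite{DS}.
They include the $p$-typical Witt vectors $\W=\W_{\ZZ_p}$, and $\W_G(\ZZ)$ is the
completed Burnside ring of $G$. If $k$ is a perfect field of characteristic $p$
then $\W(k)$ is a discrete valuation ring, and one would like to know how much of
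this survives for other groups.

L.~E.~Miller \cite{M1} proved that $\W_G(k)$ is local when $G$ is pro-$p$, and that
it is not Noetherian when $G=\ZZ_p^d$ with $d\ge2$. He treated the pro-dihedral
group $D_{2^\infty}=\ZZ_2\rtimes\{\pm1\}$ in \cite{M2}. Miller and B.~Steinhurst
\cite{MS} singled out the prime spectrum as one of the main remaining problems.
Using Lipschitz functions on $\PP^1(\QQ_p)$, they showed that $\W_{\ZZ_p^d}(k)$ has
infinite dimension for $d\ge2$. This settles the groups that have $\ZZ_p^2$ as a
quotient. Here we settle all profinite groups.

Let $D$ be the quaternion division algebra over $\QQ_p$, and let
$\PGL_1(D)=D^\times/\QQ_p^\times$. We call a profinite group $G$
\emph{exceptional} if it is of one of the following types.
\begin{itemize}
\item[(I)] $G$ has an open subgroup isomorphic to $\ZZ_p$.
\item[(II)] $G$ has a finite normal subgroup $F$ such that $G/F$ is isomorphic to
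a torsion-free open subgroup of $\PGL_1(D)$.
\end{itemize}

\medskip\noindent{\bf Theorem} (Cf.\ Theorem \ref{main})
{\it Let $G$ be a profinite group and $k$ a field of characteristic $p$. If the
Sylow pro-$p$ subgroups of $G$ are finite, then $\dim\W_G(k)=0$. If $G$ is
exceptional, then $\dim\W_G(k)=1$. In all other cases $\W_G(k)$ contains a chain
of $2^{\aleph_0}$ prime ideals.}

\medskip
The first case is easy, and is close to the computation of the characteristic of
$\W_G(k)$ in \cite{DS}. The groups of type (II) are three-dimensional and not
virtually solvable, so one might not expect them to behave like $\ZZ_p$. For
exceptional pro-$p$ groups we find all the prime ideals, with the following
consequence.

\medskip\noindent{\bf Theorem} (Cf.\ Corollary \ref{spec})
{\it For an infinite pro-$p$ group $G$, the quotient of $\W_G(k)$ by its nilradical
is isomorphic to $\W(k)$ if and only if $G$ is $\ZZ_p$, or $D_{2^\infty}$ with
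$p=2$, or a torsion-free open subgroup of $\PGL_1(D)$.}

\medskip
The same list occurs in the work of Y.~Barnea, R.~Camina, M.~Ershov and M.~Lewis
\cite[Thm.~1.3]{BCEL}. They show that these are the infinite pro-$p$ groups covered
by the conjugates of finitely many procyclic subgroups. Their proof, like ours,
first shows that the group is $p$-adic analytic. We do not use their result.

We also complete the study of the Noetherian property begun in \cite{M1,M2}.

\medskip\noindent{\bf Theorem} (Cf.\ Theorem \ref{noeth})
{\it If $G$ is an infinite pro-$p$ group and $G\not\cong\ZZ_p$, then $\W_G(k)$ is
not Noetherian.}

\medskip
The link between the ring and the group is that the number $|X^K|$ of fixed points
of an open subgroup $K$ on a finite $G$-set $X$ is visible in $\W_G(k)$ modulo
$p\,|N_G(K)/K|$. We show that finite dimension forces strong congruences among
these numbers. The hard case is that of a non-analytic pro-$p$ group, where we have
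no supply of closed subgroups with known normalizers. There we work in finite
quotients and construct at random a subgroup that has a large normalizer and very
few fixed points on some coset space (Theorem \ref{finite}).

Section \ref{prelim} sets up the ghost components that we need, and Section
\ref{chains} turns the failure of the congruences into chains of primes. Sections
\ref{analytic} and \ref{lie} show that the congruences single out the exceptional
groups. Section \ref{one} computes the dimension for these groups, and Section
\ref{notnoeth} treats the Noetherian property. Throughout, $k$ is a field of
characteristic $p>0$, not necessarily perfect, $v$ is the $p$-adic valuation with
$v(0)=\infty$, and $K^g=g^{-1}Kg$. Subgroups of profinite groups are closed, and
actions on finite sets are continuous.

\section{Preliminaries}\label{prelim}

An element of $\W_G(A)$ is a family $\ba=(a_H)$ of elements of the commutative ring
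$A$, indexed by the conjugacy classes of open subgroups $H$ of $G$. Sums over $H$
run over these classes. By \cite{DS}, there is a unique ring structure on
$\W_G(A)$, functorial in $A$, for which all the ghost components
\[
W_K(\ba)=\sum_H |(G/H)^K|\;a_H^{[G:K]/[G:H]}\qquad(K\text{ open})
\]
are ring homomorphisms to $A$. Only the $H$ that contain a conjugate of $K$
contribute. For $N$ normal in $G$, keeping the coordinates with $H\ge N$ gives a
surjection $\W_G(A)\to\W_{G/N}(A)$. The ring $\W_G(A)$ is the inverse limit of
these quotients over open $N$, and we give it the limit topology.

Write $\omega_H(a)$ for the vector with $a$ in position $H$ and zeros elsewhere.
For a finite $G$-set $X=\coprod G/H_i$ put $\langle X\rangle=\sum\omega_{H_i}(1)$.

From now on $R=\W_G(k)$. Let $k'$ be the perfect closure of $k$, and let
$\cO=\W(k')$, with Teichm\"uller map $[\,\cdot\,]$. For $K$ open in $G$, let
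$\tau(K)$ be the part of $[G:K]$ prime to $p$, and put
\[
w(K)=v(|N_G(K)/K|).
\]
We write $w_G$ when the ambient group needs to be named.

\begin{lem}\label{ghost}
For each open $K$, the formula
\[
\psi_K(\ba)=\sum_H|(G/H)^K|\;[a_H]^{\tau(K)/[G:H]}
\]
defines a continuous ring homomorphism $\psi_K\colon R\to\cO/p^{w(K)+1}$, and
$\psi_K\langle X\rangle=|X^K|$. The kernels of the $\psi_K$ have intersection $0$.
\end{lem}

The exponents that occur lie in $\ZZ[1/p]$, so the formula makes sense.

\begin{proof}
Suppose that $H$ contains exactly $r>0$ conjugates of $K$, and let
$n=[G:K]/[G:H]$. Counting the $g$ with $K^g\le H$ in a finite quotient gives
$n\,|(G/H)^K|=r\,|N_G(K)/K|$. In $\cO$, the congruence $b\equiv b'\bmod p$ implies
$b^n\equiv b'^n\bmod p^{v(n)+1}$. So $W_K\colon\W_G(\cO)\to\cO/p^{w(K)+1}$ factors
through the surjection $\W_G(\cO)\to\W_G(k')$. Restrict to $R$, and compose with the
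$v([G:K])$-th power of the inverse of Frobenius. The result is $\psi_K$.

If $\ba\ne0$, take $K$ of least index with $a_K\neq0$. The only nonzero term of
$\psi_K(\ba)$ is the one with $H=K$, and it has valuation $w(K)$.
\end{proof}

Applied to $G/N$, the lemma shows that $\W_{G/N}(k)$ is killed by a power of $p$
when $N$ is open. So $R$ is a $\ZZ_p$-algebra, and $\sum p^{b_n}x_n$ converges in
$R$ whenever $b_n\to\infty$.

Let $J$ be the ideal of all $\ba\in R$ such that $p$ divides every $\psi_K(\ba)$.
Equivalently, $W_K(\ba)=0$ in $k$ for all $K$.

\begin{lem}\label{J}
The ring $R/J$ is a product of copies of $k$, and so has dimension $0$.
\end{lem}

\begin{proof}
Map $R$ to $\prod k$ by the $W_K$ with $w(K)=0$, one for each conjugacy class. For
such $K$ the coefficient of $a_K$ in $W_K$ is a unit. Solving for the coordinates
by induction on the index shows that the map is onto.

If $w(K)>0$, choose $K'\le N_G(K)$ containing $K$ with index $p$. Then
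$|X^K|\equiv|X^{K'}|\bmod p$ for all $X$, and so $W_K(\ba)=W_{K'}(\ba)^p$ in $k$.
By induction on the index, the kernel of our map is $J$.
\end{proof}

If $G$ is pro-$p$, then $w(K)=0$ only for $K=G$. In that case $J$ is the ideal
$\fm=\{\ba:a_G=0\}$, which is the unique maximal ideal of $R$ \cite[\S2]{M1}.

\begin{cor}\label{zero}
If the Sylow pro-$p$ subgroups of $G$ are finite, then $\dim R=0$.
\end{cor}

\begin{proof}
The function $w$ is bounded, so $J$ is nilpotent by Lemma \ref{ghost}.
\end{proof}

\section{Chains of prime ideals}\label{chains}

\begin{dff}
A subgroup $L$ of $G$ is \emph{tame} if there are an open normal subgroup $U^*$
and a constant $C$ such that
\begin{equation}\label{tame}
w(K)\le C\,\bigl(v(|X^K|-|X^L|)+1\bigr)
\end{equation}
for every open subgroup $K$ with $KU^*=LU^*$ and every finite $G$-set $X$.
\end{dff}

The condition persists when $U^*$ is made smaller. The next proof uses orders of
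growth along an ultrafilter, a familiar source of primes in rings of functions
(cf.\ \cite{GJ,MS}).

\begin{thm}\label{chain}
If some subgroup $L$ of $G$ is not tame, then $R$ contains a chain of
$2^{\aleph_0}$ prime ideals.
\end{thm}

\begin{proof}
We choose open subgroups $K_n$ and finite $G$-sets $X_n$ recursively for $n\ge1$.
Put $b_n=n+\sum_{j<n}w(K_j)$, and let $N_n$ be an open normal subgroup acting
trivially on $X_1,\dots,X_{n-1}$. Since $L$ is not tame, there are $K_n$ and $X_n$
with $K_nN_n=LN_n$ and
\[
w(K_n)>nb_n(a_n+1),\qquad\text{where }a_n=v(|X_n^{K_n}|-|X_n^L|).
\]
Put $d_n=a_n+b_n$, so that $w(K_n)>nd_n$, and let
\[
x_n=p^{b_n}\bigl(\langle X_n\rangle-|X_n^L|\bigr)\in R.
\]
For $j<n$ we have $\psi_{K_j}(x_n)=0$, because $b_n>w(K_j)$. For $j>n$ we also have
$\psi_{K_j}(x_n)=0$, because $K_j$ and $L$ have the same fixed points on $X_n$.

Let $v_n(x)$ be the valuation of $\psi_{K_n}(x)$, taken to be $w(K_n)+1$ when
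$\psi_{K_n}(x)=0$. Then $v_n(x_n)=d_n$. For real $s$ with $0<s<1$, the series
\[
y_s=\sum_n p^{(\lfloor n^s\rfloor-1)d_n}x_n
\]
converges in $R$, and $v_n(y_s)=\lfloor n^s\rfloor d_n$. Fix a nonprincipal
ultrafilter $\mathcal U$ on the positive integers, and set
\[
\fp_s=\Bigl\{x\in R:\ \lim_{\mathcal U}\frac{v_n(x)}{n^sd_n}=\infty\Bigr\}.
\]
This set contains $0$, since $w(K_n)>nd_n$, and it does not contain $1$. We have
$v_n(x+y)\ge\min(v_n(x),v_n(y))$ and $v_n(x)\le v_n(xy)\le v_n(x)+v_n(y)$. So
$\fp_s$ is a prime ideal. If $s<s'$, then $\fp_{s'}\subset\fp_s$, and $y_{s'}$ lies
in $\fp_s$ but not in $\fp_{s'}$.
\end{proof}

\section{Tameness forces $G$ to be $p$-adic analytic}\label{analytic}

In this section we use only the tameness of the trivial subgroup. We first pass to
a pro-$p$ group in which (\ref{tame}) holds for all open subgroups.

\begin{lem}\label{reduce}
Suppose that $G$ has infinite Sylow pro-$p$ subgroups and that its trivial subgroup
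is tame. Then there are an open normal pro-$p$ subgroup $\Gamma$ and an integer
$C\ge1$ such that
\begin{equation}\label{dagger}
w_\Gamma(K)\le C\,\bigl(v(|X|-|X^K|)+1\bigr)
\end{equation}
for all open $K\le\Gamma$ and all finite $\Gamma$-sets $X$.
\end{lem}

\begin{proof}
Let $U^*$ and $C_0$ witness tameness. Choose $\Gamma\le U^*$, open and normal in
$G$, with $w_G(\Gamma)=v([G:\Gamma])>C_0$. Suppose that $\Gamma/N$ is not a
$p$-group for some open normal subgroup $N$ of $G$ contained in $\Gamma$. Let $P/N$
be a Sylow $p$-subgroup of $G/N$. Then $\Gamma$ has no fixed point on $G/P$, and
$[G:P]$ is prime to $p$. This contradicts (\ref{tame}), so $\Gamma$ is pro-$p$.

Let $t=[G:\Gamma]$, and let $X$ be a finite $\Gamma$-set. The $G$-set
$Y=G\times_\Gamma X$ maps to $G/\Gamma$ with $t$ fibers $Y(1),\dots,Y(t)$, one of
which is $X$. Let $Y_j$ be the $G$-set of $j$-element subsets of $Y$ that meet each
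fiber at most once. An open subgroup $K\le\Gamma$ preserves every fiber, so
\[
\sum_j|Y_j^K|\,T^{t-j}=\prod_i\bigl(T+|Y(i)^K|\bigr),\qquad
\sum_j|Y_j|\,T^{t-j}=(T+|X|)^t.
\]
Subtract, and put $T=-|X^K|$. We find that
$v(|Y_j|-|Y_j^K|)\le t\,v(|X|-|X^K|)$ for some $j$. As $w_\Gamma(K)\le w_G(K)$,
(\ref{dagger}) holds for any integer $C\ge tC_0$.
\end{proof}

The next lemma is a version for abelian groups of a known fact about spaces of
matrices of bounded rank. That fact goes back to Flanders \cite{Fl} for large
fields, and to Haramaty and Shpilka \cite{HS} for finite fields (see also
\cite{Lam}).

\begin{lem}\label{flanders}
Let $Y$ and $Z$ be finite abelian groups, and let $\mathcal L$ be a subgroup of
$\mathrm{Hom}(Y,Z)$ with $|f(Y)|\le n$ for all $f\in\mathcal L$. There are
subgroups $Y_1\le Y$ and $Z_1\le Z$ with $[Y:Y_1]\le n^2$ and $|Z_1|\le n^2$, such
that $f(Y_1)\subset Z_1$ for all $f\in\mathcal L$.
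\end{lem}

\begin{proof}
We may assume that $n=|f(Y)|$ for some $f\in\mathcal L$, and we use induction on
$n$. The case $n=1$ is clear. For $g\in\mathcal L$, let $T=g(\ker f)$, and let
$\overline T$ be its image in $Z/f(Y)$. The subgroups $g(Y)$ and $(f+g)(Y)$ both
contain $T$, and their sum contains $f(Y)+T$. Hence
\[
n^2\ge|g(Y)|\,|(f+g)(Y)|\ge|T|\,|f(Y)+T|\ge n\,|\overline T|^2 .
\]
So the induced maps $\ker f\to Z/f(Y)$ have images of order at most $\sqrt n$. By
induction we obtain $Y_1$ of index at most $n$ in $\ker f$, and $Z_1/f(Y)$ of order
at most $n$.
\end{proof}

B.~H.~Neumann \cite{Neu} showed that a bound on the sizes of conjugacy classes
bounds the derived subgroup. We need a polynomial bound, and can afford to pass to
a subgroup.

\begin{lem}\label{neumann}
Let $A$ be a finite nilpotent group of class at most $c$ whose conjugacy classes
have size at most $n$. Then $A$ has a subgroup $A_1$ with $[A:A_1]\le n^{2c}$ and
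$|A_1'|\le n^{2c}$.
\end{lem}

\begin{proof}
We use induction on $c$, the case $c=1$ being clear. For $c\ge2$, the maps
$y\mapsto[x,y]$ with $x\in\gamma_{c-1}(A)$ form a subgroup of
$\mathrm{Hom}(A/A',\gamma_c(A))$, and their images have order at most $n$. Lemma
\ref{flanders} gives a subgroup $A_0\ge A'$ of index at most $n^2$ and a central
subgroup $Z\le\gamma_c(A)$ of order at most $n^2$, with
$[\gamma_{c-1}(A),A_0]\le Z$. Then $A_0/Z$ has class at most $c-1$, and we apply
the inductive hypothesis to it.
\end{proof}

We can now construct subgroups with few fixed points.

\begin{thm}\label{finite}
Fix positive integers $B$ and $c$ and a real number $\varepsilon>0$. The following
holds for all large $m$. Let $Q$ be a $p$-group of order at most $p^{Bm}$. Let $E$
be a normal subgroup of class at most $c$ and exponent dividing $p^c$, and suppose
that $[E:C_E(g)]\ge p^m$ for all $g\in Q\setminus E$. Then there are subgroups
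$K\le H\le E$ with
\[
|K|\le p^{\varepsilon m}\qquad\text{and}\qquad|(Q/H)^K|\le p^{\varepsilon m}.
\]
\end{thm}

\begin{proof}
Fix $0<\eta<1$ with $(c+3)\eta<\varepsilon$. Implied constants depend only on $p$,
$B$, $c$ and $\eta$. Put $\rho=\lceil B/\eta\rceil$ and $\nu=p^\rho$. For $g\in Q$
and an integer $h\ge1$, let
\[
\kappa(g)=\log_p[E:C_E(g)],\qquad\Sigma(h)=\{g\in Q:\kappa(g)\le m/h\}.
\]
These sets decrease as $h$ grows, and they all contain $1$.

\emph{Step 1: the choice of $h$.} To each $h$ we attach the following integers,
which do not depend on $m$ or $Q$. Let $s=\nu+4Bh$. Choose $u$ so that every
$s$-generator group of class at most $c$ and exponent dividing $p^c$ has order at
most $p^u$. Then put
\[
h'=\max\bigl(s,\lceil2c(u+1)/\eta\rceil\bigr),\qquad t=4Bh',\qquad
h^+=\lceil t/\eta\rceil .
\]
Define $h_0=1$ and $h_{i+1}=h_i^+$. Since $|\Sigma(1)|\le p^{\rho\eta m}$, some
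$h\in\{h_0,\dots,h_{\rho-1}\}$ satisfies
\begin{equation}\label{scale}
|\Sigma(h)|\le p^{\eta m}|\Sigma(h^+)|.
\end{equation}
Fix this $h$. The integers attached to it are all $O(1)$.

\emph{Step 2: the subgroup $K$.} Choose $z_1,\dots,z_t\in E$ independently and
uniformly at random. Put
\[
K=\langle z_1,\dots,z_s\rangle,\qquad A=C_Q(z_1,\dots,z_t).
\]
Then $|K|\le p^u$, and $A$ centralizes $K$. Consider the two conditions
\begin{itemize}
\item[(i)] every $g\in Q$ with $[K:C_K(g)]\le\nu$ lies in $\Sigma(h)$;
\item[(ii)] $A\subset\Sigma(h')$.
\end{itemize}
If $[K:C_K(g)]\le\nu$, then some $\nu$ of the elements $z_1,\dots,z_s$ represent all
the cosets of $C_E(g)$ met by the others. For a fixed $g\notin\Sigma(h)$, this has
probability at most $2^s(\nu p^{-m/h})^{4Bh}=O(p^{-4Bm})$. A fixed
$g\notin\Sigma(h')$ lies in $A$ with probability $p^{-t\kappa(g)}\le p^{-4Bm}$. So
the event that (i) or (ii) fails has probability $O(p^{-3Bm})$. For large $m$ it
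contributes at most $1/2$ to the expected value of $|A|$.

That expected value is at least $1$, and by (\ref{scale}) it satisfies
\[
\sum_{g\in Q}p^{-t\kappa(g)}\ge p^{-\eta m}|\Sigma(h^+)|\ge p^{-2\eta m}|\Sigma(h)|.
\]
We may therefore fix the $z_i$ so that (i) and (ii) hold and
\begin{equation}\label{Alarge}
|A|\ge\tfrac12p^{-2\eta m}|\Sigma(h)|.
\end{equation}

\emph{Step 3: the subgroup $H$.} Put $\lambda=m/h'$, so that $\lambda<m$. By (ii)
and the hypothesis on $Q\setminus E$, we have $A\le E$. By (ii) again, the conjugacy
classes of $A$ have size at most $p^\lambda$. Lemma \ref{neumann} gives $A_1\le A$
such that $[A:A_1]$ and $|A_1'|$ are at most $p^{2c\lambda}$. Let $M=KA_1$ and
$L=KA_1'$. Then $L$ is normal in $M$, the quotient $M/L$ is abelian of exponent
dividing $p^c$, and $|L|\le p^{u+2c\lambda}$.

Let $r=\lceil\eta m\rceil$. Let $H\le M$ be the common kernel of $r$ independent,
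uniformly random characters of $M/L$. Then $K\le H$ and $[M:H]\le p^{cr}$. If
$K^g\le M$ and $|K^gL/L|>\nu$, then $K^g\le H$ with probability
\[
|K^gL/L|^{-r}<\nu^{-r}\le p^{-Bm}.
\]
There are at most $p^{Bm}$ such $g$. So we may fix $H$ in such a way that
$K^g\le H$ implies $[K^g:K^g\cap L]\le\nu$.

\emph{Step 4: counting fixed points.} Suppose that $K^g\le H$. Then conjugation by
$g$ maps some subgroup $K_1\le K$ of index at most $\nu$ into $L$. There are $O(1)$
choices for $K_1$. Each is generated by at most $u$ elements, and so admits at most
$|L|^u=O(p^{2cu\lambda})$ homomorphisms to $L$. The elements $g$ that induce a given
homomorphism form a coset of $C_Q(K_1)$, and $C_Q(K_1)\subset\Sigma(h)$ by (i).
Therefore
\[
\#\{g\in Q:K^g\le H\}=O\bigl(p^{2cu\lambda}|\Sigma(h)|\bigr).
\]
On the other hand, $|H|\ge p^{-cr-2c\lambda}|A|$. Dividing by $|H|$, and using
(\ref{Alarge}) and $2c(u+1)\lambda\le\eta m$, we obtain
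\[
|(Q/H)^K|=O\bigl(p^{2c(u+1)\lambda+cr+2\eta m}\bigr)=O\bigl(p^{(c+3)\eta m}\bigr).
\]
For large $m$, both this number and $|K|$ are at most $p^{\varepsilon m}$.
\end{proof}

Let $\Gamma=\Gamma_1\ge\Gamma_2\ge\cdots$ be the dimension (or Zassenhaus) series of
a finitely generated pro-$p$ group $\Gamma$. Its terms are open normal subgroups,
with $[\Gamma_i,\Gamma_j]\le\Gamma_{i+j}$ and $\Gamma_i^p\le\Gamma_{pi}$. We use
Lazard's criterion: \emph{if $\Gamma_i=\Gamma_{i+1}$ for some $i$, then $\Gamma$ is
$p$-adic analytic} (\cite{Laz}; see \cite[Thm.~11.4 and Ch.~8]{DDMS}).

\begin{thm}\label{isanalytic}
A pro-$p$ group $\Gamma$ that satisfies (\ref{dagger}) is $p$-adic analytic.
\end{thm}

\begin{proof}
Write $w=w_\Gamma$. If $N$ is open and normal, then (\ref{dagger}) with $X=\Gamma/N$
gives
\begin{equation}\label{shallow}
w(K)\le C(\log_p[\Gamma:N]+1)\qquad\text{for all open }K\not\le N.
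\end{equation}
If $\Gamma$ were not finitely generated, its Frattini quotient would have open
subgroups of arbitrarily large index. Each of these is normal and fails to lie in
some maximal subgroup, contrary to (\ref{shallow}). So $\Gamma$ is finitely
generated.

Suppose that $\Gamma$ is not analytic, so that $\Gamma_i\ne\Gamma_{i+1}$ for all
$i$. Choose $x\notin\Gamma_2$. In $\Gamma/\Gamma_{i+1}$, the central elementary
abelian subgroup $\Gamma_i/\Gamma_{i+1}$ meets $\langle x\rangle$ in at most $p$
elements. Hence
$w(\langle x\rangle\Gamma_{i+1})\ge\log_p[\Gamma_i:\Gamma_{i+1}]-1$. By
(\ref{shallow}) with $N=\Gamma_2$, there is an integer $b$ such that
\[
1\le\log_p[\Gamma_i:\Gamma_{i+1}]\le b\qquad\text{for all }i.
\]

Fix an even integer $c\ge2Cb+4$. For large $m$, put $Q=\Gamma/\Gamma_{cm}$ and
$E=\Gamma_m/\Gamma_{cm}$. We identify subgroups of $Q$ with their preimages in
$\Gamma$. Then $|Q|\le p^{bcm}$, and $E$ has class at most $c$ and exponent dividing
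$p^c$.

The subgroup $Y=\Gamma_{cm/2}/\Gamma_{cm}$ of $E$ is elementary abelian, of order at
least $p^{cm/2}$. Let $g\in Q\setminus E$. By (\ref{shallow}) with $N=\Gamma_m$, we
have $w(\langle g\rangle)\le Cbm$. The group $C_Y(g)$ normalizes $\langle g\rangle$
and meets it in at most $p$ elements, so $|C_Y(g)|\le p^{Cbm+1}$. Therefore
\[
[E:C_E(g)]\ge[Y:C_Y(g)]\ge p^{cm/2-Cbm-1}\ge p^m .
\]

Apply Theorem \ref{finite} with $B=bc$ and $\varepsilon=1/(4C)$, and put $X=Q/H$.
Since $K\le H\le E$, we have $1\le|X^K|\le p^{\varepsilon m}<p^{m-1}\le|X|$. As
$|X|$ is a power of $p$, it follows that $v(|X|-|X^K|)\le\varepsilon m$. So
(\ref{dagger}) gives $w(K)\le m/4+C$.

However, the center of $E$ contains $\Gamma_{(c-1)m}/\Gamma_{cm}$, which has order
at least $p^m$. This subgroup normalizes $K$, so
$w(K)\ge m-\varepsilon m\ge3m/4$. For large $m$ this is a contradiction.
\end{proof}

\section{The Lie algebra of $G$}\label{lie}

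We recall some standard facts \cite[Chs.~4, 8, 9]{DDMS}. Let $G$ be a compact
$p$-adic analytic group of dimension $d\ge1$, with Lie algebra $\fg$. Every open
subgroup contains a uniform subgroup $U$ that is open and normal in $G$. The
logarithm is a $G$-equivariant bijection from $U$ onto a $\ZZ_p$-lattice
$\Lambda\subset\fg$. The set $U_m$ of $p^m$-th powers in $U$ is a normal subgroup of
$G$, of index $p^{dm}$ in $U$. Its cosets in $U$ correspond to the cosets of
$p^m\Lambda$ in $\Lambda$. Also $[U_i,U_j]\le U_{i+j}$.

We will twice use the following observation.
\begin{equation}\label{weyl}
\parbox{0.8\textwidth}{If $y\in U$ normalizes a subgroup $L$, and no power
$y^{p^j}$ lies in $L$, then $w(LU_m)\to\infty$ as $m\to\infty$.}
\end{equation}
Indeed, $y$ normalizes $LU_m$. Its order modulo $LU_m$ is a power of $p$, and tends
to infinity because $\bigcap_m LU_m=L$.

Let $\mathfrak{sl}_1(D)$ be the Lie algebra of elements of reduced trace zero in
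$D$. Its automorphism group is $\PGL_1(D)$, acting by conjugation. This action
preserves the reduced norm, which is an anisotropic quadratic form. A nontrivial
element of $\PGL_1(D)$ is represented by a noncentral $\delta\in D$, and its fixed
space is the line $\QQ_p(\delta)\cap\mathfrak{sl}_1(D)$.

\begin{thm}\label{necessary}
If $G$ has infinite Sylow pro-$p$ subgroups and all its finite subgroups are tame,
then $G$ is exceptional.
\end{thm}

\begin{proof}
By Lemma \ref{reduce} and Theorem \ref{isanalytic}, $G$ is $p$-adic analytic of
dimension $d\ge1$. If $d=1$ it is of type (I), so assume that $d\ge2$.

Suppose that $\fg$ has a two-dimensional subalgebra. This subalgebra has a basis
$\xi,\eta\in\Lambda$ with $[\eta,\xi]=\alpha\xi$ and $\alpha\in p^2\ZZ_p$. Let $U^*$
witness the tameness of the trivial subgroup, and scale $\xi$ so that
$L=\exp(\ZZ_p\xi)$ lies in $U^*$. Applying (\ref{weyl}) to $y=\exp\eta$ gives
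$w(LU_m)\to\infty$. Take $X=G/N$, where $N$ is open and normal and does not contain
$L$. For large $m$, the subgroup $LU_m$ lies in $U^*$ and has no fixed point on $X$.
So $w(LU_m)\le C(v(|X|)+1)$, a contradiction.

Thus $\fg$ has no two-dimensional subalgebra. It follows that $\fg$ has no nonzero
abelian ideal, so it is semisimple. Its Cartan subalgebras are abelian, and hence
have dimension one. So $\fg$ is a form of $\mathfrak{sl}_2$, and it is not the split
form. Therefore $\fg\cong\mathfrak{sl}_1(D)$, and $\Ad\colon G\to\PGL_1(D)$ has
finite kernel $F$ and open image.

It remains to prove that $G/F$ is torsion-free. If it is not, there is an element
$g\in G$ of finite order with $\Ad(g)\ne1$. We show that $L=\langle g\rangle$ is not
tame. Let $\xi\in\Lambda\setminus p\Lambda$ span the fixed line of $\Ad(g)$. By
(\ref{weyl}) with $y=\exp\xi$, we have $w(LU_m)\to\infty$.

Let $X_n$ be the $G$-orbit of $\xi$ in $\Lambda/p^n\Lambda$. We claim that $|X_n^L|$
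is bounded. Let $\eta\in\Ad(G)\xi$ represent a point of $X_n^L$. The kernel of
$\Ad(g)-1$ is $\QQ_p\xi$, so $\eta\equiv\alpha\xi\bmod p^{n-O(1)}\Lambda$ for some
$\alpha\in\ZZ_p$. Comparing reduced norms gives $\alpha^2\equiv1\bmod p^{n-O(1)}$.
Hence $\eta\equiv\pm\xi\bmod p^{n-O(1)}\Lambda$, which proves the claim. Also
$X_n^L$ contains the class of $\xi$, so $v(|X_n^L|)$ is bounded.

Now fix $m$. Since $\xi$ is not central, $U_m$ does not fix $\xi$. So $U_m$ acts
nontrivially on $X_n$ for large $n$. Being normal in $G$, it then has no fixed point
on $X_n$. For $K=LU_m$ and $X=X_n$, the right side of (\ref{tame}) is therefore
bounded independently of $m$, while the left side tends to infinity. For any $U^*$
we have $KU^*=LU^*$ once $m$ is large, so $L$ is not tame.
\end{proof}

\section{$\W_G(k)$ has dimension one for exceptional $G$}\label{one}

Until Theorem \ref{main}, the group $G$ is exceptional. It is then analytic of
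dimension $d=1$ or $d=3$, and we choose $U$ and $F$ as follows.

In type (II), $F$ is given, and we choose $U$ inside $C_G(F)$. In type (I), we take
$U\cong\ZZ_p$ and put $G^0=C_G(U)$. The center of $G^0$ has finite index, so its
derived subgroup is finite by Schur's theorem. The torsion elements of $G^0$
therefore form a finite subgroup $F$, normal in $G$, with $G^0/F\cong\ZZ_p$.

In both types $FU=F\times U$. A finite normal subgroup of $G$ meets $U$ trivially
and so centralizes it. It follows that $F$ is the largest finite normal subgroup of
$G$.

\begin{lem}\label{smallweyl}
There is an integer $C$ such that $w(K)\le C(m+1)$ whenever $m\ge0$ and $K$ is an
open subgroup not contained in $FU_m$.
\end{lem}

\begin{proof}
Consider type (I). If $K\le G^0$, then $KF\ge FU_m$, because the subgroups of
$G^0/F$ form a chain. So $[G:K]\le|F|\,[G:U]\,p^m$. If $K\not\le G^0$, then some
$g\in K$ acts on $U$ by a root of unity $\zeta\ne1$, and $v(\zeta-1)\le1$. For
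$y\in N_U(K)$ we have $y^{\zeta-1}\in K\cap U$. Hence $[N_U(K):K\cap U]\le p$, and
$|N_G(K)/K|\le p\,[G:U]$.

Consider type (II). The map $N_G(K)/K\to N_G(KF)/KF$ has kernel of order at most
$|F|$, so we may assume that $F=1$. Then $G$ is torsion-free, and
$x\mapsto x^{[G:U]}$ maps the compact set $G\setminus U$ into $U\setminus\{1\}$. The
image therefore misses some $U_{j_0}$. So $K$ contains an element
$x\in U_j\setminus U_{j+1}$ with $j<\max(m,j_0)$. It suffices to prove that
$|N_G(K)/K|=O(p^{3j})$.

Choose $n>j$ with $U_n\le K$, and work in $Q=G/U_n$. Here $Z=\langle x\rangle$ is
cyclic of order $p^{n-j}$. The group $K$ contains at least $|N_Q(K)|/|N_Q(Z)|$
conjugates of $Z$. Each has at least $|Z|/2$ generators, and distinct conjugates
have no generator in common. Therefore
\begin{equation}\label{cyclic}
|N_Q(K)/K|\le2\,|N_Q(Z)/Z|.
\end{equation}

For nonzero $\xi\in\fg$, the plane $[\fg,\xi]$ is the orthogonal complement of $\xi$
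for the reduced norm, and so does not contain $\xi$. Hence the orbit map
$G\to\PP(\fg)$ at the line through $\xi$ is a submersion, and all $G$-orbits in
$\PP(\fg)=\PP(\Lambda)$ are open. By compactness there are finitely many orbits. So
there is an $i_0$ such that each orbit is a union of fibers of
$\PP(\Lambda)\to\PP(\Lambda/p^{i_0}\Lambda)$. Every orbit in
$\PP(\Lambda/p^i\Lambda)$ then has at least $p^{2(i-i_0)}$ points.

The group $N_Q(Z)$ fixes the point of $\PP(\Lambda/p^{n-j}\Lambda)$ defined by
$p^{-j}\log x$. Hence $[Q:N_Q(Z)]\ge p^{2(n-j-i_0)}$. Since
$[Q:Z]=[G:U]\,p^{2n+j}$, we get $|N_Q(Z)/Z|\le[G:U]\,p^{3j+2i_0}$. Now apply
(\ref{cyclic}).
\end{proof}

\begin{lem}\label{congruence}
Let $K\le FU_m$, and put $S=F\cap KU_m$. Then $|X^K|\equiv|X^S|\bmod p^m$ for every
finite $G$-set $X$.
\end{lem}

\begin{proof}
We may assume that $m\ge1$ and that $X$ is transitive. Let $j$ be least such that
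$U_j$ acts trivially on $X$. If $j\le m$, then $X^K=X^S$, because $KU_m=SU_m$.

Suppose that $j>m$. Modulo $U_j$, the group $U_{j-m}$ commutes with $FU_m$, so it
preserves both $X^K$ and $X^S$. It is a normal pro-$p$ subgroup of $G$, so its
orbits on $X$ all have the same size, a power of $p$. Some element of $U_{j-1}$ acts
nontrivially, and it has the form $z^{p^{m-1}}$ with $z\in U_{j-m}$. So the common
size of the orbits is at least $p^m$. Thus $p^m$ divides both $|X^K|$ and $|X^S|$.
\end{proof}

For a subgroup $S\le F$, define
\[
\Psi_S\colon R\to\cO,\qquad
\Psi_S(\ba)=\sum_H|(G/H)^S|\;[a_H]^{\tau(SU)/[G:H]} .
\]
If $(G/H)^S$ is nonempty, then $[G:H]$ divides $[G:SU_n]$ for large $n$, so the
exponent lies in $\ZZ[1/p]$. Put $e=v([G:U])$. The group $U$ acts on $(G/H)^S$ with
orbits of size $[U:U\cap H]$, so
\begin{equation}\label{conv}
v(|(G/H)^S|)\ge v([G:H])-e.
\end{equation}
Only finitely many $H$ have $v([G:H])$ below a given bound, so the series converges.

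If $K\le FU_m$ is open and $S=F\cap KU_m$, then $\tau(K)=\tau(SU)$. Lemma
\ref{congruence}, applied to each term, gives
\begin{equation}\label{approx}
\psi_K\equiv\Psi_S\bmod p^{\min(m,\,w(K)+1)} .
\end{equation}
Take $K=SU_m$. This subgroup is normalized by $U$, so $w(K)\ge m$. Letting $m$ grow,
we see that $\Psi_S$ is a continuous ring homomorphism, and that
$\Psi_S(J)\subset p\cO$.

\begin{lem}\label{image}
The ring $A=\Psi_S(R)$ has exactly two prime ideals, $0$ and $A\cap p\cO$.
\end{lem}

\begin{proof}
Let
\[
W'=\W(k^{1/p^e})=\Bigl\{\sum_{j\ge0}p^j[b_j]:\ b_j\in k^{1/p^{j+e}}\Bigr\}
\subset\cO .
\]
By (\ref{conv}) we have $A\subset W'$. We claim that $p^\ell W'\subset A$, where
$\ell=2e+d$.

Put $H_n=SU_n$, so that $dn\le v([G:H_n])\le dn+e$. The number
$|(G/H_n)^S|=|N_G(H_n)/H_n|$ divides $[G:H_n]$. Hence, for each $b\in k^{1/p^{dn}}$,
the element $p^{dn+e}[b]$ is the image under $\Psi_S$ of a $\ZZ_p$-multiple of some
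$\omega_{H_n}(a)$. Given $j$, take the least $n$ with $dn\ge j+e$. Then
$dn+e\le j+\ell$, so $p^{j+\ell}[b_j]$ is such an image too. As $j\to\infty$ these
preimages tend to $0$ in $R$. Summing them proves the claim.

In $W'$, the Verschiebung $V$ satisfies $V^j(x)V^j(y)=p^jV^j(xy)$ and $V^j(1)=p^j$.
Every nonzero element of $W'$ is $V^j(x)$ for some $j$ and some unit $x$, and so
divides $p^{2j}$. Thus $A[1/p]=W'[1/p]$ is a field, and every nonzero prime of $A$
contains $p$.

If $x\in A\cap p\cO$, then $x\in VW'$. So $x^2\in pW'$, and $x^{2\ell+2}\in pA$.
Hence every nonzero prime of $A$ contains $A\cap p\cO$. Finally, $A/(A\cap p\cO)$ is
a domain and a quotient of $R/J$, so it is a field by Lemma \ref{J}.
\end{proof}

\begin{lem}\label{nil}
The ideal $I=J\cap\bigcap_{S\le F}\ker\Psi_S$ is nilpotent.
\end{lem}

\begin{proof}
Let $C$ be as in Lemma \ref{smallweyl}, and let $K$ be open. If $K\not\le FU$, then
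$w(K)\le C$, and $p$ divides every element of $\psi_K(I)$. Otherwise, let $m$ be
largest with $K\le FU_m$. Then $w(K)\le C(m+2)\le3C\max(m,1)$. By (\ref{approx}) and
the definition of $J$, every element of $\psi_K(I)$ is divisible by
$p^{\max(m,1)}$. In both cases $\psi_K(I^{3C+1})=0$. So $I^{3C+1}=0$ by Lemma
\ref{ghost}.
\end{proof}

\begin{thm}\label{main}
Let $G$ be any profinite group and $k$ any field of characteristic $p$.
\begin{itemize}
\item[(a)] If the Sylow pro-$p$ subgroups of $G$ are finite, then $\dim\W_G(k)=0$.
\item[(b)] If $G$ is exceptional, then $\dim\W_G(k)=1$.
\item[(c)] Otherwise $\W_G(k)$ contains a chain of $2^{\aleph_0}$ prime ideals.
\end{itemize}
\end{thm}

\begin{proof}
Part (a) is Corollary \ref{zero}. In case (b), Lemma \ref{nil} shows that every
prime of $R$ contains $J$ or one of the finitely many ideals $\ker\Psi_S$. The ring
$R/J$ has dimension $0$ by Lemma \ref{J}, and each $R/\ker\Psi_S$ has dimension $1$
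by Lemma \ref{image}. In case (c), Theorem \ref{necessary} provides a subgroup that
is not tame, and Theorem \ref{chain} applies.
\end{proof}

\begin{cor}\label{spec}
Let $G$ be an infinite pro-$p$ group.
\begin{itemize}
\item[(a)] If $G$ is exceptional, the primes of $\W_G(k)$ are $\fm$ and the ideals
$\ker\Psi_S$, one for each $G$-conjugacy class of subgroups $S\le F$.
\item[(b)] The quotient of $\W_G(k)$ by its nilradical is isomorphic to $\W(k)$ if
and only if $G$ is $\ZZ_p$, or $D_{2^\infty}$ with $p=2$, or a torsion-free open
subgroup of $\PGL_1(D)$.
\end{itemize}
\end{cor}

\begin{proof}
(a) Here $J=\fm$, so there are no other primes, by Lemmas \ref{image} and
\ref{nil}. Conjugate subgroups give the same $\Psi_S$. Suppose that $S$ and $S'$ are
not conjugate, with $|S|\le|S'|$. On $X=G/SU$, the group $S$ has a fixed point and
$S'$ has none. So $\langle X\rangle$ lies in $\ker\Psi_{S'}$ and not in
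$\ker\Psi_S$.

(b) The ring $\W(k)$ has two primes. By Theorem \ref{main} and (a), $R$ has two
primes if and only if $G$ is exceptional and $F=1$. In that case the nilradical is
the kernel of
\[
\Psi_1(\ba)=\sum_HV^{\log_p[G:H]}[a_H].
\]
The image of this map is $\W(k)$, since $G$ has open subgroups of every index $p^j$.

It remains to list the groups of type (I) with $F=1$. For these, $G^0\cong\ZZ_p$,
and $G/G^0$ is a $p$-group of roots of unity in $\ZZ_p^\times$. If $G\neq G^0$, then
$p=2$ and any $g\notin G^0$ inverts $G^0$. As $g$ commutes with $g^2\in G^0$, we get
$g^2=1$. So $G\cong D_{2^\infty}$.
\end{proof}

\begin{remark}
Finite dimension does not pass from an open subgroup to the whole group. The group
$\mathrm{SL}_1(D)$ contains a noncentral element of order $p+1$, so its
Witt-Burnside ring has infinite dimension. Its torsion-free open subgroups give
rings of dimension one.
\end{remark}

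\section{$\W_G(k)$ is not Noetherian for $G\not\cong\ZZ_p$}\label{notnoeth}

The last paragraph of the following proof is a form of Miller's argument with linked
pairs of $G$-sets \cite[\S4]{M1}.

\begin{thm}\label{noeth}
Let $G$ be an infinite pro-$p$ group. If $\W_G(k)$ is Noetherian, then
$G\cong\ZZ_p$. In particular, for perfect $k$, the ring $\W_G(k)$ is Noetherian if
and only if $G\cong\ZZ_p$.
\end{thm}

\begin{proof}
A Noetherian local ring has finite dimension, so $G$ is exceptional by Theorem
\ref{main}.

We claim that $w$ cannot be bounded on a sequence of open subgroups
$K_1,K_2,\dots$ of strictly increasing index. If it were, then
$\bigcap_n\ker\psi_{K_n}$ would contain a power of $\fm$, and the quotient of $R$ by
this ideal would be Artinian. But the ideals $\bigcap_{i\le n}\ker\psi_{K_i}$
decrease strictly, since $\omega_{K_{n+1}}(1)$ lies in the $n$-th and not in the
next. This proves the claim.

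In type (II), choose $x\in U\setminus U_1$. In type (I) with $G\ne G^0$, choose
$x\notin G^0$. Such an element has finite order, since it commutes with
$x^{[G:U]}\in U$. In both cases the subgroups $\langle x\rangle U_n$ have unbounded
index and are not contained in $FU_1$. Lemma \ref{smallweyl} then contradicts the
claim. So $G$ is of type (I), and $G/F\cong\ZZ_p$.

Suppose that $F\neq1$. Then $F$ has a subgroup of index $p$ that is normal in $G$.
The corresponding quotient of $G$ is a central extension of $\ZZ_p$ by $\ZZ/p$, and
so is $\ZZ_p\times\ZZ/p$. Quotients of $R$ are Noetherian, so we may assume that
$G=\ZZ_p\times\ZZ/p$.

Let $H_n=p^n\ZZ_p\times\ZZ/p$ for $n\ge0$. For $n\ge1$, let $H_n'$ be the subgroup
generated by $(p^{n-1},1)$. Both $H_n$ and $H_n'$ have index $p^n$, and the
subgroups properly containing either of them are $H_0,\dots,H_{n-1}$. So
$\psi_{H_n}$ and $\psi_{H_n'}$ take values in $\cO/p^{n+1}$ and agree modulo $p^n$.
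They are divisible by $p$ on $\fm$, and it follows that
\[
\mathfrak a_j=\{\ba\in\fm:\psi_{H_n}(\ba)=\psi_{H_n'}(\ba)\text{ for all }n\ge j\}
\]
is an ideal for each $j\ge1$. These ideals increase with $j$, and $\omega_{H_j'}(1)$
lies in $\mathfrak a_{j+1}$ but not in $\mathfrak a_j$. This is a contradiction, so
$F=1$ and $G\cong\ZZ_p$.
\end{proof}

\begin{thebibliography}{DDMS}
\bibitem[BCEL]{BCEL} Y.~Barnea, R.~Camina, M.~Ershov and M.~L.~Lewis, \emph{On
groups that can be covered by conjugates of finitely many cyclic or procyclic
subgroups}, arXiv:2210.15746.
\bibitem[DDMS]{DDMS} J.~D.~Dixon, M.~P.~F.~du~Sautoy, A.~Mann and D.~Segal,
\emph{Analytic pro-$p$ groups}, 2nd ed., Cambridge University Press, 1999.
\bibitem[DS]{DS} A.~Dress and C.~Siebeneicher, \emph{The Burnside ring of profinite
groups and the Witt vector construction}, Adv. Math. 70 (1988), 87--132.
\bibitem[Fl]{Fl} H.~Flanders, \emph{On spaces of linear transformations with bounded
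rank}, J. London Math. Soc. 37 (1962), 10--16.
\bibitem[GJ]{GJ} L.~Gillman and M.~Jerison, \emph{Rings of continuous functions},
Van Nostrand, 1960.
\bibitem[HS]{HS} E.~Haramaty and A.~Shpilka, \emph{On the structure of cubic and
quartic polynomials}, Proc. 42nd ACM Symposium on Theory of Computing, 2010.
\bibitem[Lam]{Lam} A.~Lampert, \emph{Slice rank and analytic rank for trilinear
forms}, arXiv:2404.19704.
\bibitem[Laz]{Laz} M.~Lazard, \emph{Groupes analytiques $p$-adiques}, Publ. Math.
IH\'ES 26 (1965), 5--219.
\bibitem[M1]{M1} L.~E.~Miller, \emph{On the structure of Witt-Burnside rings
attached to pro-$p$ groups}, Doc. Math. 19 (2014), 1291--1316.
\bibitem[M2]{M2} L.~E.~Miller, \emph{A Witt-Burnside ring attached to a pro-dihedral
group}, arXiv:1111.2538.
\bibitem[MS]{MS} L.~E.~Miller and B.~Steinhurst, \emph{Witt-Burnside functor
attached to $\ZZ_p^2$ and $p$-adic Lipschitz continuous functions},
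arXiv:1406.2057.
\bibitem[Neu]{Neu} B.~H.~Neumann, \emph{Groups covered by permutable subsets},
J. London Math. Soc. 29 (1954), 236--248.
\end{thebibliography}
\end{document}
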